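\documentclass[reqno,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\bsH}{\boldsymbol{H}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsi}{\boldsymbol{i}}
\newcommand{\bsj}{\boldsymbol{j}}
\newcommand{\bsg}{\boldsymbol{g}}
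\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\erfc}{erfc}

\title{Spectral estimation from a few rounds of matrix-vector products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of estimating a function of the spectrum of an $N\times N$ matrix from $r$ adaptive rounds of $b$ matrix-vector products. For every even $p$ and every $r<p/4$, we prove that the block size needed to approximate the Schatten $p$-norm within a factor $1\pm\epsilon$ is of order $\epsilon^{-2/m}N^{1-2/m}$, where $m=\lceil p/(2r)\rceil$. For a continuous function $f$ and $b=N^{\gamma}$ with $2/(1-\gamma)$ not an integer, the minimax error in estimating $N^{-1}\Tr f(A)$ converges to the error of the best uniform approximation of $f$ by polynomials of degree $2r\lfloor 2/(1-\gamma)\rfloor$. At the critical block size, we propose a test between two spectral measures whose moments first differ at order $2rm$, and we show that its limiting error is the smallest among all adaptive algorithms. The lower bounds follow from a comparison theorem for spectra with matching moments, valid for block sizes up to a constant fraction of $N$.
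\end{abstract}

\section{Introduction} \label{sec:intro}

Many of the quantities that one computes from a large matrix depend only on its spectrum. Basic examples are the Schatten norms and the spectral sums,
\begin{equation}
 \|X\|_p=\Big(\sum_{i=1}^N \sigma_i(X)^p\Big)^{1/p}, \qquad \Tr f(A)=\sum_{i=1}^N f(\lambda_i(A)),
\end{equation}
where $\sigma_i(X)$ are the singular values of an $N\times N$ matrix $X$ and $\lambda_i(A)$ are the eigenvalues of a symmetric matrix $A$. The log-determinant and the trace of the inverse are of the second form. If the matrix is too large to be factorized, or is given only as an operator, it is accessed through its products with vectors.

Such a computation has two costs. One is the number of products. The other is the number of rounds, since a whole block of vectors can be multiplied in one pass over the data or in one parallel step, whereas a product that depends on an earlier answer has to wait for it. We thus consider algorithms that make $r$ rounds of $b$ products, and ask how a larger block size $b$ can compensate for a smaller number of rounds $r$.

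For the Schatten $p$-norm with $p$ even, the two ends of this trade-off are understood. With $p/2$ rounds, the trace estimator of Hutchinson \cite{Hutchinson} needs a block size independent of $N$; see Section 6.1 of \cite{Woodruff}. With one round, one can use sums over cycles, introduced for this purpose by Li, Nguyen, and Woodruff \cite{LNW} and by Kong and Valiant \cite{KV}, and $O(N^{1-4/p})$ products suffice; see Section 5.4 of \cite{MT}. This is optimal, since Li and Woodruff \cite{LW} proved that a linear sketch must have dimension $\Omega(N^{2-4/p})$. Streaming algorithms with one pass and with $p/2$ passes were studied in \cite{BCKLWY}. Sun, Woodruff, Yang, and Zhang \cite{SWYZ} asked for tight bounds on Schatten norms in the matrix-vector model. Lower bounds involving the number of rounds are known for recovering a low-rank matrix \cite{KW}, but to our knowledge the optimal exponent of $N$ for the Schatten norm has not been determined for any $r$ with $2\leq r<p/4$.

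For spectral sums, the standard method is the stochastic Lanczos quadrature \cite{UCS}, which effectively replaces $f$ by a polynomial of degree about $2r$. Chewi, de Dios Pont, Li, Lu, and Narayanan \cite{CDLLN} showed that adaptive algorithms can be simulated by block Krylov methods on rotationally invariant inputs, and deduced lower bounds from pairs of spectra with matching moments. Derezi\'nski, Epperly, and Meyer \cite{DEM} extended the argument and proved that about $d/2$ products are needed if $f$ cannot be approximated by polynomials of degree $d$. These bounds count the total number of products and do not exceed the degree, so they say nothing about a fixed degree and blocks of polynomial size. Moreover, the comparison of the Krylov data in \cite{CDLLN} uses the Gaussian approximation of Wishart matrices, which fails for block sizes beyond $N^{1/3}$ \cite{BDER,RR}.

In this paper, we determine the trade-off for every fixed number of rounds. Our results are the following:
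\begin{itemize}
\item Moments: If $\|A\|\leq1$, the minimax error in estimating $\Tr A^k$ is of order $\min\{N,(N/b)^{m/2}\}$ with $m=\lceil k/(2r)\rceil$, for all $b$ up to a constant fraction of $N$.
\item Schatten norms: For even $p$ and $r<p/4$, the optimal block size is of order $\epsilon^{-2/m}N^{1-2/m}$ with $m=\lceil p/(2r)\rceil$. No logarithmic factor is lost, and the exponent is larger than $1-4r/p$ unless $2r$ divides $p$.
\item Spectral sums: With $b=N^{\gamma}$ and $2/(1-\gamma)$ not an integer, an algorithm can learn the first $2r\lfloor2/(1-\gamma)\rfloor$ moments of the spectral measure and nothing more. This identifies the limiting minimax error for every continuous $f$, including the constant.
\item Weak detection: At the critical block size for the moment of order $2rm$, we find the limit of the optimal sum of the Type-I and Type-II errors. It is attained by a block Krylov method.
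\end{itemize}

The upper bounds are obtained by applying the cycle sums of \cite{LNW,KV} to Krylov data. The main mathematical contribution is the comparison theorem behind the lower bounds. We join two spectra by a curve along which the low moments are almost constant, and expand the derivative of the acceptance probability by Gaussian integration by parts. A moment-preserving path was also used by Yang \cite{Yang}, together with a Fisher information bound, in the lower bound for non-adaptive sketches of the Schatten norms with $p$ not even. In our setting, the terms of the expansion are traces of products of differential operators. We integrate each factor by parts against its own independent Wishart matrices, which gives the sharp order of every term without any Gaussian approximation.

The paper is laid out as follows. Section \ref{sec:prelim} defines the model and the cycle statistic. Section \ref{sec:main} states the results on estimation, and Section \ref{sec:test} describes the optimal test. Examples are given in Section \ref{sec:examples}. In Section \ref{sec:comparison}, we state the comparison theorem, deduce the other theorems from it, and prove it. Section \ref{sec:conclusion} contains a summary and some remaining questions. The auxiliary results on cycle sums and on the reduction to Krylov data are proved in the appendices.

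\subsubsection*{Notational remarks}

We write $[n]=\{1,\dots,n\}$ and $(n)_m=n(n-1)\cdots(n-m+1)$, and $x_N\ll y_N$ means $x_N/y_N\to0$. The operator norm and the Frobenius norm are $\|\cdot\|$ and $\|\cdot\|_F$. The empirical spectral measure of $A$ is $\mu_A$, the Wasserstein-$1$ distance is $d_W$, and $\Rightarrow$ is convergence in distribution. The standard Gaussian distribution function is $\Phi$, so that $\erfc(x)=2\Phi(-\sqrt2x)$. The letters $c$ and $C$ denote positive constants that do not depend on $N$, on $b$, or on the algorithm.

\section{Preliminaries} \label{sec:prelim}

We first specify how the matrix may be accessed. All matrices in this paper are real.

\begin{defn}[$(r,b)$-algorithm] \label{defn:alg}
Let $A$ be an $N\times N$ symmetric matrix. In round $s=1,\dots,r$, an $(r,b)$-algorithm chooses $Q_s\in\R^{N\times b}$ as a measurable function of a random seed and of $AQ_1,\dots,AQ_{s-1}$, and it receives $AQ_s$. Its output is a measurable function of the seed and the $r$ answers. For a general $N\times N$ matrix $X$, the algorithm chooses in each round $b$ vectors to be multiplied by $X$ and $b$ vectors to be multiplied by $X^T$.
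\end{defn}

The answers are exact, and the computation between the rounds is unrestricted. Since $r$ is fixed, a bound on the order of $b$ is also a bound on the order of the total number of products.

\begin{defn}[Minimax error]
For a continuous function $f$ on $[-1,1]$, let
\[
 \caR_{r,b}(f)=\inf\ \sup_{\|A\|\leq1}\E\big|\text{output}-\Tr f(A)\big|,
\]
where the infimum is over $(r,b)$-algorithms and the supremum is over $N\times N$ symmetric matrices. We also let $\caE_d(f)=\min_{\deg q\leq d}\max_{|x|\leq1}|f(x)-q(x)|$ be the error of the best polynomial approximation of degree $d$.
\end{defn}

Let $\bsg_1,\dots,\bsg_b$ be independent standard Gaussian vectors in $\R^N$. The block Krylov method computes $A^j\bsg_a$ for $j\leq r$ and $a\leq b$. It is an $(r,b)$-algorithm, and it determines $\bsg_a^Tq(A)\bsg_{a'}$ for every polynomial $q$ of degree at most $2r$. Higher degrees are reached by multiplying these numbers around a cycle.

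\begin{defn}[Cycle statistic] \label{defn:cycle}
For $b\geq m$ and polynomials $q_1,\dots,q_m$ of degree at most $2r$, let
\begin{equation} \label{eq:T}
 T(q_1,\dots,q_m)=\frac1{(b)_m}\sum_{\substack{a_1,\dots,a_m\in[b]\\ \text{distinct}}}\ \prod_{u=1}^m\bsg_{a_u}^Tq_u(A)\bsg_{a_{u+1}},\qquad a_{m+1}=a_1.
\end{equation}
\end{defn}

A nonempty set $S\subset[m]$ cuts the cyclic sequence $q_1(A),\dots,q_m(A)$ into $|S|$ arcs, one starting at each element of $S$. Denote by $K_1^S,\dots,K_{|S|}^S$ the products along these arcs.

\begin{lem} \label{lem:variance}
We have $T(q_1,\dots,q_m)=\Tr(q_1\cdots q_m)(A)+\sum_{\emptyset\neq S\subset[m]}T_S$, where $\E T_S=0$ and
\[
 \E T_S^2\leq C\,b^{-|S|}\prod_{v=1}^{|S|}\|K_v^S\|_F^2
\]
for a constant $C$ depending only on $m$.
\end{lem}

Lemma \ref{lem:variance} is proved in Appendix \ref{sec:cycles}. For fixed polynomials, $\|A\|\leq1$, and $m\leq b\leq N$, it gives
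\begin{equation} \label{eq:var_bounded}
 \E T_S^2\leq C(N/b)^{|S|},\qquad \Var T\leq C(N/b)^m.
\end{equation}

\section{Main Results} \label{sec:main}

The monomial $x^k$ is a product of $\lceil k/(2r)\rceil$ monomials of degree at most $2r$, so \eqref{eq:var_bounded} bounds the error in estimating $\Tr A^k$. Our first result shows that no algorithm does better.

\begin{thm} \label{thm:moments}
Fix $r\geq1$ and a polynomial $f$ of degree $k\geq1$, and let $m=\lceil k/(2r)\rceil$. There are constants $c,C>0$, depending only on $f$ and $r$, such that for all $N$ and all $1\leq b\leq cN$,
\[
 c\min\big\{N,(N/b)^{m/2}\big\}\leq\caR_{r,b}(f)\leq C\min\big\{N,(N/b)^{m/2}\big\}.
\]
\end{thm}

For the Schatten norms, we ask for a relative error and make no assumption on the matrix. Let $b_{p,r}(N,\epsilon)$ be the smallest $b$ for which some $(r,b)$-algorithm returns, for every $N\times N$ matrix $X$, a number between $(1-\epsilon)\|X\|_p$ and $(1+\epsilon)\|X\|_p$ with probability at least $2/3$.

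\begin{thm} \label{thm:schatten}
Let $p$ be an even integer, $1\leq r<p/4$, and $m=\lceil p/(2r)\rceil$. There are constants $c,C>0$, depending only on $p$ and $r$, such that for every $\epsilon\in(0,c)$ and all $N\geq N_0(p,r,\epsilon)$,
\[
 c\,\epsilon^{-2/m}N^{1-2/m}\leq b_{p,r}(N,\epsilon)\leq C\,\epsilon^{-2/m}N^{1-2/m}.
\]
The lower bound holds even if $X$ is known to be symmetric with eigenvalues in $[1,3]$.
\end{thm}

\begin{rem}
The condition $r<p/4$ is equivalent to $m\geq3$. In the remaining cases, the proof of the upper bound shows that $b=O(\epsilon^{-2})$ suffices for all $N$. The dependence on $N$ is thus determined for every $r$.
\end{rem}

Between two consecutive critical exponents, the minimax error of any spectral sum has an exact limit.

\begin{thm} \label{thm:sums}
Fix $r\geq1$, $m\geq2$, and a continuous function $f$ on $[-1,1]$. If $N^{1-2/m}\ll b\ll N^{1-2/(m+1)}$, then
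\[
 \lim_{N\to\infty}\frac{\caR_{r,b}(f)}{N}=\caE_{2rm}(f).
\]
\end{thm}

If $b=\lceil N^{\gamma}\rceil$ with $0<\gamma<1$ and $2/(1-\gamma)$ is not an integer, the theorem applies with $m=\lfloor2/(1-\gamma)\rfloor$. Blocks of this size therefore multiply the degree $2r$ of the Krylov data by exactly this factor. The three theorems are proved in Section \ref{sec:proof_main}.

\section{Test at the Critical Block Size} \label{sec:test}

Let $\mu\neq\nu$ be probability measures on $[-1,1]$. Let $k$ be the order of the first moment at which they differ, and set
\[
 \Delta=\int x^k\,\dd\nu-\int x^k\,\dd\mu,\qquad m=\lceil k/(2r)\rceil.
\]
We assume that $m\geq3$, that is, $k>4r$. For a symmetric matrix $A$ with $\|A\|\leq1$ and a small $\delta>0$, consider the hypotheses
\[
 \bsH_0:\ d_W(\mu_A,\mu)\leq\delta,\qquad \bsH_1:\ d_W(\mu_A,\nu)\leq\delta.
\]
The error of a test is the sum of its worst-case Type-I error and its worst-case Type-II error. Let $\err_{N,\delta}$ be the infimum of the error over all $(r,b)$-algorithms. We say that an error has the limit $e$ if its lower and upper limits as $N\to\infty$ both tend to $e$ as $\delta\to0$.

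Let $\psi$ be a monic polynomial of degree $2r$ that minimizes $\int\psi^2\,\dd\mu$, and denote the minimum by
\begin{equation} \label{eq:h}
 h=\int\psi^2\,\dd\mu=\int\psi^2\,\dd\nu.
\end{equation}
The two integrals agree because $4r<k$. If $h$ were zero, both measures would be supported on the zeros of $\psi$, and the equality of their moments of order less than $2r$ would force $\mu=\nu$. Hence $h>0$. It follows that the matrix $(\int x^{i+j}\dd\mu)_{0\leq i,j\leq2r}$ is positive definite. Thus $\psi$ is the monic orthogonal polynomial of degree $2r$, and $\psi$ and $h$ depend continuously on the first $4r$ moments.

Suppose that $k=2rm$. Then $\psi^m$ is monic of degree $k$, so its integrals against $\nu$ and $\mu$ differ by $\Delta$. The statistic $T(\psi,\dots,\psi)$ will be shown to have Gaussian limits with different means and a common variance under the two hypotheses. As in the test of Chung and Lee \cite{CL} for the spiked Wigner model, we compare it with the midpoint of the two means. This is Algorithm \ref{alg:test}.

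\begin{algorithm}[tb]
 \caption{Test for $k=2rm$}
 \label{alg:test}
 \KwData{products with $A$, parameters $r,b$, measures $\mu,\nu$}
 compute $A^j\bsg_a$ for $j\leq r$ and $a\leq b$\;
 $T\gets$ the statistic \eqref{eq:T} with $q_1=\dots=q_m=\psi$\;
 \uIf{$\Delta^{-1}\big(T/N-\int\psi^m\,\dd\mu\big)\leq1/2$}{{\bf Accept} $\bsH_0$\;}
 \Else{{\bf Reject} $\bsH_0$\;}
\end{algorithm}

\begin{thm} \label{thm:test}
Suppose that $m\geq3$ and $b/N^{1-2/m}\to\theta\in[0,\infty]$.
\begin{enumerate}[(i)]
\item The optimal error $\err_{N,\delta}$ has the limit $1$ if $\theta=0$, and the limit $0$ if $\theta=\infty$.
\item If $k=2rm$ and $0<\theta<\infty$, then $\err_{N,\delta}$ and the error of Algorithm \ref{alg:test} both have the limit
\begin{equation} \label{eq:erfc}
 \erfc\left(\frac{|\Delta|}{4\sqrt m}\Big(\frac{\theta}{h}\Big)^{m/2}\right).
\end{equation}
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:proof_test}. Part (i) shows that the exponent $1-2/m$ governs every pair of spectral measures, and is not only a worst-case phenomenon. For later use, we note that \eqref{eq:erfc} equals $2\Phi(-\sigma/2)$, where
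\begin{equation} \label{eq:sigma}
 \sigma=\sigma(\mu,\nu,\theta):=\frac{|\Delta|}{\sqrt{2m}}\Big(\frac{\theta}{h}\Big)^{m/2}.
\end{equation}

\section{Examples} \label{sec:examples}

\subsection{Schatten norms}

For $p=24$ and a fixed small $\epsilon$, the optimal block size is as follows.
\[
\begin{array}{c|cccccc}
 r&1&2&3&4&5&6\\ \hline
 \text{order of } b&N^{5/6}&N^{2/3}&N^{1/2}&N^{1/3}&N^{1/3}&1
\end{array}
\]
The fifth round saves at most a constant factor, while the sixth removes the dependence on the dimension.

For the nuclear norm of a symmetric matrix with $\|A\|\leq1$, we take $f(x)=|x|$. By Theorem \ref{thm:sums}, the limiting error per eigenvalue is $\caE_{2rm}(|x|)$. This is asymptotic to $\beta/(2rm)$ for large $rm$, where $\beta=0.2801\cdots$ is the Bernstein constant \cite{VC}.

\subsection{Trace of the inverse}

Suppose that the eigenvalues of $A$ lie in $[1,\kappa]$. An affine change of $A$ does not affect the model, so Theorem \ref{thm:sums} applies on this interval. The best approximation of $1/x$ is classical \cite{Achieser}, and the minimax error in estimating $N^{-1}\Tr A^{-1}$ with $b=\lceil N^\gamma\rceil$ converges to
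\[
 \frac{\kappa-1}{2\kappa}\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^{2r\lfloor2/(1-\gamma)\rfloor}
\]
whenever $2/(1-\gamma)$ is not an integer.

\subsection{A perturbation of the arcsine law}

Let $\mu$ be the arcsine law on $[-1,1]$, let $k=2rm$ with $m\geq3$, and let $\dd\nu=(1+a\cos(k\arccos x))\,\dd\mu$ with $0<a\leq1$. Then $\psi$ is the monic Chebyshev polynomial of degree $2r$, $h=2^{1-4r}$, and $\Delta=2^{-k}a$. The limiting error \eqref{eq:erfc} is
\[
 \erfc\left(\frac{a}{4\sqrt m}\Big(\frac\theta2\Big)^{m/2}\right).
\]

\section{Comparison Theorem} \label{sec:comparison}

In this section, we construct the matrices used in all the lower bounds. Fix $r,k\geq1$ and $\eta\in(0,1/2]$, and let $m=\lceil k/(2r)\rceil$. Let $\rho_0$ and $\rho_1$ be smooth, strictly positive probability densities on $[-1,1]$ whose moments of order less than $k$ agree. Set
\[
 n_0=\left\lfloor\frac{\eta N}{m(2r+1)}\right\rfloor,\qquad n=N-m(2r+1)n_0,\qquad z_v=-1+\frac vr\quad(0\leq v\leq2r).
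\]
For $0\leq t\leq1$, let $\rho_t=(1-t)\rho_0+t\rho_1$, and define $\lambda_1(t),\dots,\lambda_n(t)$ by
\[
 \int_{-1}^{\lambda_i(t)}\rho_t(x)\,\dd x=\frac{i-1/2}{n}.
\]
Let $\Lambda(t)$ be the diagonal matrix whose entries are $\lambda_1(t),\dots,\lambda_n(t)$, followed by $mn_0$ copies of each $z_v$. Finally, let
\[
 A(t)=U\Lambda(t)U^T,
\]
where $U$ is a Haar orthogonal matrix.

The quantile function of $\rho_t$ is smooth jointly in $t$ and its argument. Hence $|\dot\lambda_i(t)|\leq C$. Comparing a Riemann sum with its integral, we also find that for each fixed polynomial $f$,
\begin{equation} \label{eq:riemann}
 \frac{\dd}{\dd t}\Tr f(\Lambda(t))=n\int f\,(\rho_1-\rho_0)\,\dd x+O(1)
\end{equation}
uniformly in $t$.

\begin{thm} \label{thm:comparison}
For an $(r,b)$-algorithm with output in $[0,1]$, let $\alpha(t)$ be the expected output on the random input $A(t)$.
\begin{enumerate}[(i)]
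\item There are constants $c,C>0$, depending only on $r,k,\eta,\rho_0,\rho_1$, such that for $1\leq b\leq cN$ and $0\leq t\leq1$,
\[
 |\alpha(t)-\alpha(0)|\leq Ct\left(N\Big(\frac bN\Big)^{m/2}+\Big(\frac bN\Big)^{1/2}\right).
\]
\item Suppose that $k=2rm$ with $m\geq3$, that the $k$-th moments of $\rho_0$ and $\rho_1$ differ, and that $b/N^{1-2/m}\to\theta\in(0,\infty)$. Then, for any sequence of algorithms,
\[
 \liminf_{N\to\infty}\big(\alpha(0)+1-\alpha(1)\big)\geq2\Phi(-\sigma_*/2),\qquad \sigma_*=(1-\eta)^{1-m/2}\sigma(\rho_0,\rho_1,\theta).
\]
\end{enumerate}
\end{thm}

The two parts are proved in Sections \ref{sec:proof_i} and \ref{sec:proof_ii}.

\begin{rem}[Regularization] \label{rem:reg}
Let $\mu$ and $\nu$ be any probability measures on $[-1,1]$ whose moments of order less than $k$ agree. Let $\xi$ have law $\mu$, and let $\zeta$ be independent of $\xi$ with a fixed smooth density compactly supported in $(-1,1)$. Define $\rho_0$ as the mixture of the law of $(1-\eta)\xi+\eta\zeta$, with weight $1-\eta$, and the uniform law on $[-1,1]$, with weight $\eta$. Define $\rho_1$ from $\nu$ in the same way. These densities satisfy the assumptions above, and they are within $4\eta$ of $\mu$ and $\nu$ in the distance $d_W$. For large $N$, the spectral measures of $A(0)$ and $A(1)$ are then within $7\eta$ of $\mu$ and $\nu$, respectively.
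\end{rem}

The constant in Theorem \ref{thm:test} comes from the following central limit theorem, which we use both for the test and for the lower bound. It is a weighted form of the central limit theorem for signed cycles (see, e.g., \cite{Banerjee}) and is proved in Appendix \ref{sec:cycles}.

\begin{lem} \label{lem:clt}
Fix $m\geq3$. Let $\bsg_1,\dots,\bsg_{n_1}$ be independent standard Gaussian vectors in $\R^{n_2}$, and let $\Theta_i=\bsg_i\bsg_i^T-I$. Let $x:[n_1]^m\to\R$ and $y:[n_2]^m\to\R$ be uniformly bounded symmetric functions, where $x$ vanishes unless its arguments are distinct. Suppose that $n_1,n_2\to\infty$, $n_1^{-m}\sum x^2\to x_*$, and $n_2^{-m}\sum y^2\to y_*$. Then, with $a_{m+1}=a_1$,
\[
 (n_1n_2)^{-m/2}\sum_{\bsi\in[n_1]^m}\sum_{\bsa\in[n_2]^m}x(\bsi)y(\bsa)\prod_{v=1}^m(\Theta_{i_v})_{a_va_{v+1}}\Rightarrow\caN(0,2m\,x_*y_*),
\]
and the second moment of the left-hand side is bounded.
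\end{lem}

\subsection{Proof of Theorems \ref{thm:moments}, \ref{thm:schatten}, and \ref{thm:sums}} \label{sec:proof_main}

We use the two-point method in the following form. Given an estimator of $\Tr f(A)$, project it onto the interval with endpoints $\Tr f(\Lambda(0))$ and $\Tr f(\Lambda(t))$. Map this interval affinely onto $[0,1]$, sending the first endpoint to $0$. The result is an algorithm with output in $[0,1]$, and the worst-case error of the original estimator is at least
\begin{equation} \label{eq:twopoint}
 \frac12\big|\Tr f(\Lambda(t))-\Tr f(\Lambda(0))\big|\,\big(\alpha(0)+1-\alpha(t)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The estimator $0$ has error at most $CN$, which proves the upper bound when $b<m$. If $b\geq m$, each monomial of $f$ is a product of at most $m$ monomials of degree at most $2r$, and \eqref{eq:var_bounded} also gives the bound $C(N/b)^{m/2}$.

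For the lower bound, take $\eta=1/2$, $\rho_0=1/2$, and $\rho_1=1/2+P_k/4$, where $P_k$ is the Legendre polynomial of degree $k$. Since $|P_k|\leq1$ and $P_k$ is orthogonal to the polynomials of smaller degree, the densities are admissible and $\int f(\rho_1-\rho_0)\neq0$. The condition $1\leq b\leq cN$ forces $N$ to be large, so \eqref{eq:riemann} gives
\begin{equation} \label{eq:gap}
 \big|\Tr f(\Lambda(t))-\Tr f(\Lambda(0))\big|\geq c_1tN.
\end{equation}
Choose $t=c_2\min\{1,N^{-1}(N/b)^{m/2}\}$ with $c_2$ small. By Theorem \ref{thm:comparison}(i), we have $|\alpha(t)-\alpha(0)|\leq1/2$, and \eqref{eq:twopoint} is at least $c_1tN/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schatten}]
For the lower bound, we use the densities of the previous proof with $k=p$. Let $X(t)=A(t)+2I$ and $f(x)=(x+2)^p$. An $(r,b)$-algorithm for $X(t)$ is simulated by an $(r,2b)$-algorithm for $A(t)$. The difference in \eqref{eq:gap} is positive and $\Tr f(\Lambda(0))\leq3^pN$, so
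\[
 \|X(t)\|_p\geq(1+c_3t)\|X(0)\|_p.
\]
Choose $t=5\epsilon/c_3$, which is at most $1$ for small $\epsilon$. Since $(1+5\epsilon)(1-\epsilon)>1+\epsilon$, thresholding the output of a successful algorithm gives $\alpha(t)-\alpha(0)\geq1/3$. By Theorem \ref{thm:comparison}(i), either $2b>cN$ or
\[
 \frac13\leq C\epsilon\big(N(b/N)^{m/2}+1\big).
\]
For small $\epsilon$ and $N\geq N_0(p,r,\epsilon)$, both alternatives imply the lower bound.

For the upper bound, let
\[
 A=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},
\]
so that $\Tr A^p=2\|X\|_p^p$. Write $p=p_1+\dots+p_m$ with $p_u\in\{\lfloor p/m\rfloor,\lceil p/m\rceil\}$. Then $p_u\leq2r$, and $T=T(x^{p_1},\dots,x^{p_m})$ is unbiased for $\Tr A^p$. By homogeneity we may assume $\Tr A^p=1$, in which case H\"older's inequality gives $\|A^d\|_F^2\leq(2N)^{(1-2d/p)_+}$. If $S$ cuts the cycle into $j$ arcs of degrees $d_1\geq\dots\geq d_j$, then Lemma \ref{lem:variance} yields
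\[
 \E T_S^2\leq Cb^{-j}N^{e_S},\qquad e_S=\sum_{v=1}^j\Big(1-\frac{2d_v}{p}\Big)_+.
\]
(For $m\leq2$, every $e_S$ vanishes, which proves the claim in the remark after the theorem.)

Since $p$ is even and $p>2r(m-1)$, we have $p\geq2m\geq6$, and therefore $p_u\leq p/2$. Thus $e_{[m]}=m-2$. We claim that $e_S<j(1-2/m)$ if $j<m$. If $d_1\leq p/2$, then $e_S=j-2$ and the claim holds. Otherwise, $e_S=j-3+2d_1/p$. A sum of $s$ of the numbers $p_u$ is at most $sp/m+m/4$, and $d_1$ is such a sum with $s\leq m-j+1$. Hence
\[
 e_S\leq j\Big(1-\frac2m\Big)-1+\frac2m+\frac m{2p}\leq j\Big(1-\frac2m\Big)-\frac1{12},
\]
which proves the claim. For $b\geq N^{1-2/m}$, we conclude that $\Var T\leq CN^{m-2}b^{-m}+o(1)$ uniformly in $X$. Take $b=\lceil C'\epsilon^{-2/m}N^{1-2/m}\rceil$ with $C'$ large. By Chebyshev's inequality, $|T-1|\leq\epsilon$ with probability at least $2/3$ for large $N$, and the algorithm returns $(T_+/2)^{1/p}$.
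\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $q$ be a best approximation of $f$ of degree at most $2rm$. By \eqref{eq:var_bounded}, we can estimate $\Tr q(A)$ with error $O((N/b)^{m/2})=o(N)$. This proves the upper bound.

For the lower bound, we use the duality between polynomial approximation and moment matching, as in \cite{LNS,CaiLow}. Suppose that $\caE_{2rm}(f)>0$. By the Hahn--Banach and Riesz theorems, there is a signed measure of total variation $1$ that annihilates the polynomials of degree at most $2rm$ and integrates $f$ to $\caE_{2rm}(f)$. Twice its negative and positive parts are probability measures $\mu$ and $\nu$ with the same first $2rm$ moments, and
\[
 \int f\,\dd\nu-\int f\,\dd\mu=2\caE_{2rm}(f).
\]
Regularize them as in Remark \ref{rem:reg}, and apply Theorem \ref{thm:comparison}(i) with $k=2rm+1$, for which $\lceil k/(2r)\rceil=m+1$. Since $b\ll N^{1-2/(m+1)}$, we have $\alpha(1)-\alpha(0)\to0$ uniformly over the algorithms. From \eqref{eq:twopoint},
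\[
 \liminf_{N\to\infty}\frac{\caR_{r,b}(f)}{N}\geq\frac{1-\eta}{2}\int f\,(\rho_1-\rho_0)\,\dd x.
\]
The right-hand side tends to $\caE_{2rm}(f)$ as $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}} \label{sec:proof_test}

We start with the lower bounds. Regularize $\mu$ and $\nu$ with $\eta=\delta/7$. For large $N$, the matrix $A(0)$ satisfies $\bsH_0$ and $A(1)$ satisfies $\bsH_1$. If the output $1$ stands for rejection, the error of any test is thus at least $\alpha(0)+1-\alpha(1)$. For $\theta=0$, this tends to $1$ by Theorem \ref{thm:comparison}(i). In case (ii), its lower limit is at least $2\Phi(-\sigma_*/2)$. As $\delta\to0$, the moments of $\rho_0$ and $\rho_1$ converge to those of $\mu$ and $\nu$, so $\sigma_*\to\sigma(\mu,\nu,\theta)$.

If $\theta=\infty$, we may reduce $b$ so that $b\leq N$. By \eqref{eq:var_bounded}, the $k$-th moment of $\mu_A$ can be estimated with error $o(1)$. For $\delta<|\Delta|/(3k)$, this moment separates the two hypotheses, so the error tends to $0$.

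It remains to analyze Algorithm \ref{alg:test}. Since the Gaussian vectors are rotationally invariant, we may assume that $A$ is diagonal. By \eqref{eq:var_bounded}, the terms $T_S$ with $S\neq[m]$ have variance $O((N/b)^{m-1})=o(N^2)$. By the formula \eqref{eq:TS} for $T_S$, the variable $(b)_mT_{[m]}$ is the double sum in Lemma \ref{lem:clt} with $n_1=b$ and $n_2=N$, where $x$ is the indicator of distinct indices and $y(\bsa)=\prod_v\psi(A_{a_va_v})$. Note that $(N/b)^m=(1+o(1))N^2/\theta^m$. Along any sequence of matrices for which $\int\psi^2\,\dd\mu_A$ converges to some $h'$, we thus obtain
\[
 \frac TN-\int\psi^m\,\dd\mu_A\Rightarrow\caN\big(0,2m(h'/\theta)^m\big).
\]
Under either hypothesis, $h'=h+O(\delta)$. The difference $\int\psi^m\,\dd\mu_A-\int\psi^m\,\dd\mu$ is $O(\delta)$ under $\bsH_0$ and $\Delta+O(\delta)$ under $\bsH_1$. Passing to subsequences of nearly worst matrices, we find that the Type-I and the Type-II errors both have the limit $\Phi(-\sigma/2)$. This completes the proof.

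\subsection{Proof of Theorem \ref{thm:comparison}(i)} \label{sec:proof_i}

We first replace the algorithm by a function of Gaussian quadratic forms. Set $B=rb$. Let $V$ be an $N\times B$ matrix with independent standard Gaussian entries, and let $\Pi$ be the projection of $\R^B$ onto the first $b$ coordinates. For a diagonal matrix $\Lambda$, define
\[
 M=(M_0,\dots,M_{2r}),\qquad M_j=V^T\Lambda^jV.
\]
The next lemma is a version of the block Krylov reduction of \cite{CDLLN} that keeps track of the rounds. We prove it in Appendix \ref{sec:reduction}.

\begin{lem} \label{lem:reduction}
Suppose that $N\geq2r^2b$. For every $(r,b)$-algorithm with output in $[0,1]$, there is a measurable function $F$ with values in $[0,1]$ such that, for every $\Lambda$, the expected output on $U\Lambda U^T$ equals $\E F(M)$. The function $F$ depends on $M_{2r}$ only through $\Pi M_{2r}\Pi$.
\end{lem}

Let $M(t)$ correspond to $\Lambda(t)$, so that $\alpha(t)=\E F(M(t))$. Each conclusion of Theorem \ref{thm:comparison} involves only two values of $t$, and all our estimates are uniform in $F$. We approximate $F$ in $L^1$ with respect to the two laws. We may then assume that $F$ has the properties in Lemma \ref{lem:reduction} and is \emph{regular}, meaning that it is smooth and that it and all its derivatives are bounded.

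Denote by $\bsg_1,\dots,\bsg_n\in\R^B$ the first $n$ rows of $V$, and let $\Theta_i=\bsg_i\bsg_i^T-I$. Grouping the other rows, we can write
\begin{equation} \label{eq:M}
 M_j(t)=\sum_{i=1}^n\lambda_i(t)^j(I+\Theta_i)+\sum_{u=1}^m\sum_{v=0}^{2r}z_v^jW_{uv},
\end{equation}
where the $W_{uv}$ are independent $B\times B$ standard Wishart matrices with $n_0$ degrees of freedom. We choose the constant $c$ in the theorem so small that $b\leq cN$ implies $N\geq2r^2b$ and $n_0\geq2B+6$.

For a regular function $G$, let $D_jG$ be its gradient in the variable $M_j$. It is the symmetric matrix such that the derivative of $G$ in a symmetric direction $H$ is $\Tr(HD_jG)$. We regard $D_j$ as a matrix whose entries are commuting differential operators, and set
\[
 D(\lambda)=\sum_{j=0}^{2r}\lambda^jD_j,\qquad D'(\lambda)=\sum_{j=1}^{2r}j\lambda^{j-1}D_j.
\]
Suppose that $\caW$ is a product of matrices $D_j$ and of ordinary, possibly random, matrices. The expression $\E[\Tr(\caW)F]$ means that the trace is expanded in the entries, that all derivatives act on $F$ only, and that the result is evaluated at $M(t)$ and averaged.

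The next two lemmas bound such expressions without using the size of the derivatives of $F$. We say that a random symmetric matrix $Z$ has \emph{scale} $s$ if
\[
 \E(\Tr HZ)^2\leq s^2\|H\|_F^2
\]
for all symmetric $H$, and hence for all $H$. Since $\Var(\bsg^TH\bsg)=2\|H\|_F^2$ for symmetric $H$, the matrix $\sum_iw_i\Theta_i$ has scale $(2\sum_iw_i^2)^{1/2}$.

\begin{lem} \label{lem:trace}
If $Z_1,\dots,Z_\ell$ are independent with scales $s_1,\dots,s_\ell$ and $K_1,\dots,K_\ell$ are deterministic, then
\[
 \E\big(\Tr Z_1K_1\cdots Z_\ell K_\ell\big)^2\leq\prod_{u=1}^\ell s_u^2\|K_u\|_F^2.
\]
\end{lem}

\begin{proof}
The trace is the inner product of the tensor $\prod_u(Z_u)_{a_ua_u'}$ with the deterministic tensor $\prod_u(K_u)_{a_u'a_{u+1}}$, whose squared norm is $\prod_u\|K_u\|_F^2$. By independence, the second moment matrix of the first tensor is the tensor product of those of the $Z_u$. Its operator norm is at most $\prod_us_u^2$.
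\end{proof}

\begin{lem} \label{lem:key}
Let $\Xi_1,\dots,\Xi_{\ell'}$ be independent symmetric matrices that are functions of $\bsg_1,\dots,\bsg_n$ and have scales $s_1,\dots,s_{\ell'}$. Let $\caW$ be a product, in any order, of $\ell$ matrices from $\{D_0,\dots,D_{2r}\}$, of each $\Xi_v$ once, and of any number of copies of $\Pi$. If $1\leq\ell\leq m$, then
\[
 \big|\E[\Tr(\caW)F]\big|\leq C\Big(\frac BN\Big)^{\ell/2}\prod_{v=1}^{\ell'}\big(\sqrt B\,s_v\big).
\]
\end{lem}

\begin{proof}
The density $\varpi$ of $W=W_{uv}$ is proportional to $(\det W)^{(n_0-B-1)/2}e^{-\Tr W/2}$ on the positive definite cone. The exponent is at least $3$, so its extension by zero is twice continuously differentiable. Integration by parts thus gives $\E[\nabla G(W)]=\E[J(W)G(W)]$ for regular $G$, where
\[
 J(W)=-\nabla\log\varpi(W)=\frac12\big(I-(n_0-B-1)W^{-1}\big).
\]
We use the formula for the second moment of an inverse Wishart matrix \cite{vonRosen},
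\[
 \E W^{-2}=\frac{n_0-1}{(n_0-B)(n_0-B-1)(n_0-B-3)}\,I.
\]
For symmetric $H$, a second integration by parts shows that
\[
 \E(\Tr HJ(W))^2=\frac{n_0-B-1}{2}\,\E\Tr(W^{-1}HW^{-1}H)\leq\frac{n_0-B-1}{2}\Tr(H^2\,\E W^{-2})\leq\frac{2}{n_0}\|H\|_F^2.
\]

By \eqref{eq:M}, the gradient of $G(M(t))$ in $W_{uv}$ is $D(z_v)G$. The points $z_v$ are distinct, so $D_j=\sum_vc_{jv}D(z_v)$ for constants $c_{jv}$ depending only on $r$. The matrix $J_{uj}=\sum_vc_{jv}J(W_{uv})$ has scale $CN^{-1/2}$. If $\E^{(u)}$ denotes the expectation over $W_{u0},\dots,W_{u,2r}$ only, then
\[
 \E^{(u)}[D_jG]=\E^{(u)}[J_{uj}G].
\]
We apply this identity with $u=1$ to the first differential factor of $\caW$, with $u=2$ to the second, and so on. This is possible because $\ell\leq m$ and the matrices already produced do not depend on the variables being integrated. We obtain $\E[\Tr(\caW)F]=\E[\Tr(\caW')F]$, where $\caW'$ is the same product with the $u$-th differential factor $D_j$ replaced by $J_{uj}$. The $\ell+\ell'$ random factors of $\caW'$ are independent. Since $|F|\leq1$ and $\|\Pi\|_F\leq\|I\|_F=\sqrt B$, the claim follows from Lemma \ref{lem:trace} and the Cauchy--Schwarz inequality.
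\end{proof}

We now differentiate along the curve. From \eqref{eq:M},
\begin{equation} \label{eq:derivative}
 \alpha'(t)=\sum_{i=1}^n\dot\lambda_i\,\E\big[\Tr\big(D'(\lambda_i)(I+\Theta_i)\big)F\big].
\end{equation}
The gradient of $G(M(t))$ in $\bsg_i$ is $2(D(\lambda_i)G)\bsg_i$. If $\E_i$ denotes the expectation over $\bsg_i$ only, Gaussian integration by parts gives the matrix identity
\begin{equation} \label{eq:stein}
 \E_i[\Theta_iG]=2\,\E_i\big[(D(\lambda_i)G)(I+\Theta_i)\big].
\end{equation}
Applying it $m-1$ times in \eqref{eq:derivative}, we find that
\[
 \alpha'(t)=\sum_{\ell=1}^m2^{\ell-1}\sum_i\dot\lambda_i\,\E\big[\Tr\big(D'(\lambda_i)D(\lambda_i)^{\ell-1}\big)F\big]+2^{m-1}\sum_i\dot\lambda_i\,\E\big[\Tr\big(D'(\lambda_i)D(\lambda_i)^{m-1}\Theta_i\big)F\big].
\]
The entries of the $D_j$ commute, so the trace is cyclic and $\Tr(D'(\lambda)D(\lambda)^{\ell-1})=\ell^{-1}\partial_\lambda\Tr D(\lambda)^\ell$. For $\bsj\in\{0,\dots,2r\}^\ell$, write $|\bsj|=j_1+\dots+j_\ell$ and $D_{\bsj}=D_{j_1}\cdots D_{j_\ell}$. Then
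\begin{equation} \label{eq:expansion}
 \alpha'(t)=\sum_{\ell=1}^m\frac{2^{\ell-1}}{\ell}\sum_{\bsj\in\{0,\dots,2r\}^\ell}\Big(\frac{\dd}{\dd t}\Tr\Lambda(t)^{|\bsj|}\Big)\E[\Tr(D_{\bsj})F]+2^{m-1}\sum_{\substack{\bsj\in\{0,\dots,2r\}^m\\ j_1\geq1}}\E[\Tr(D_{\bsj}\Xi_{\bsj})F],
\end{equation}
where $\Xi_{\bsj}=j_1\sum_i\dot\lambda_i\lambda_i^{|\bsj|-1}\Theta_i$ has scale $C\sqrt N$.

By Lemma \ref{lem:key}, the last sum in \eqref{eq:expansion} is $O(N(B/N)^{(m+1)/2})$. Set $\Delta_j=\int x^j(\rho_1-\rho_0)\,\dd x$. By \eqref{eq:riemann}, the derivative of $\Tr\Lambda(t)^{|\bsj|}$ is $n\Delta_{|\bsj|}+O(1)$, and by Lemma \ref{lem:key} the $O(1)$ terms contribute $O((B/N)^{1/2})$. Moreover, $\Delta_{|\bsj|}=0$ if $|\bsj|<k$. This is always the case for $\ell<m$, since $2r(m-1)<k$. Therefore,
\begin{equation} \label{eq:main_term}
 \alpha'(t)=\frac{2^{m-1}n}{m}\sum_{\substack{\bsj\in\{0,\dots,2r\}^m\\ |\bsj|\geq k}}\Delta_{|\bsj|}\,\E[\Tr(D_{\bsj})F]+O\left(N\Big(\frac BN\Big)^{(m+1)/2}+\Big(\frac BN\Big)^{1/2}\right).
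\end{equation}
By Lemma \ref{lem:key} again, the first term is $O(N(B/N)^{m/2})$. Integrating over $t$ proves part (i).

\subsection{Proof of Theorem \ref{thm:comparison}(ii)} \label{sec:proof_ii}

In this subsection, $\Delta=\Delta_k$, and $h$ is defined by \eqref{eq:h} for $\rho_0$. All error terms are uniform in $t$ and $F$. Since $k=2rm$, only $\bsj=(2r,\dots,2r)$ appears in \eqref{eq:main_term}. Since $N(B/N)^{m/2}=O(1)$ and $B/N\to0$,
\begin{equation} \label{eq:critical}
 \alpha'(t)=\frac{2^{m-1}n\Delta}{m}\,\E[\Tr(D_{2r}^m)F]+o(1).
\end{equation}
Lemma \ref{lem:key} loses a constant factor on this term, because it uses only a fraction of the rows of $V$. To find the correct constant, we integrate by parts against $\bsg_1,\dots,\bsg_n$ instead, and use the lemma only for the errors.

Fix an integer $L\geq m$, and partition $[n]$ into the residue classes $I_1,\dots,I_L$ modulo $L$. Let $\psi_u$ be the monic polynomial of degree $2r$ that minimizes $\sum_{i\in I_u}\psi_u(\lambda_i)^2$. For $i\in I_u$, set
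\[
 w_i=\frac{\psi_u(\lambda_i)}{\sum_{i'\in I_u}\psi_u(\lambda_{i'})^2}.
\]
By orthogonality, $\sum_{i\in I_u}w_i\lambda_i^j$ equals $0$ for $j<2r$ and $1$ for $j=2r$. The empirical moments of $(\lambda_i)_{i\in I_u}$ differ from those of $\rho_t$ by $O(1/n)$, and the first $4r$ moments of $\rho_t$ do not depend on $t$. Hence,
\begin{equation} \label{eq:weights}
 \max_i|w_i|=O(1/n),\qquad \sum_{i\in I_u}w_i^2=(1+o(1))\frac{L}{nh}.
\end{equation}

Let $Z_u=\frac12\sum_{i\in I_u}w_i\Theta_i$ and $\Xi_{uj}=\sum_{i\in I_u}w_i\lambda_i^j\Theta_i$. By \eqref{eq:weights}, $\Xi_{uj}$ has scale $O(N^{-1/2})$. Summing \eqref{eq:stein} over $i\in I_u$, we get
\[
 \E_{I_u}[Z_uG]=\E_{I_u}\Big[D_{2r}G+\sum_{j=0}^{2r}(D_jG)\,\Xi_{uj}\Big],
\]
where $\E_{I_u}$ is the expectation over $(\bsg_i)_{i\in I_u}$. For distinct $u_1,\dots,u_m$, we apply this to one class after another and obtain
\[
 \E[\Tr(\Pi Z_{u_1}\cdots\Pi Z_{u_m})F]=\E\Big[\Tr\Big(\prod_{v=1}^m\Pi\Big(D_{2r}+\sum_{j=0}^{2r}D_j\Xi_{u_vj}\Big)\Big)F\Big].
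\]
Expand the product. The term with no factor $\Xi$ equals $\E[\Tr(D_{2r}^m)F]$, because $(D_{2r})_{aa'}F=0$ unless $a,a'\leq b$ by the last statement of Lemma \ref{lem:reduction}. Every other term has $m$ differential factors and at least one factor $\Xi$, and its factors $\Xi$ come from different classes. By Lemma \ref{lem:key}, such a term is $O((B/N)^{(m+1)/2})=o(1/N)$. Averaging over $u_1,\dots,u_m$ and using \eqref{eq:critical}, we arrive at
\begin{equation} \label{eq:score}
 \alpha'(t)=\E[\Sigma_tF]+o(1),\qquad \Sigma_t=\frac{2^{m-1}n\Delta}{m\,(L)_m}\sum_{u_1,\dots,u_m\text{ distinct}}\Tr(\Pi Z_{u_1}\cdots\Pi Z_{u_m}).
\end{equation}

We apply Lemma \ref{lem:clt} to the first $b$ coordinates of the vectors $\bsg_i$, with $n_1=n$, $n_2=b$, and $y=1$. We take $x(\bsi)=n^m\prod_vw_{i_v}$ if $i_1,\dots,i_m$ lie in different classes, and $x(\bsi)=0$ otherwise. By \eqref{eq:weights}, $x$ is bounded and $x_*=(L)_m(L/h)^m$. The variable $\Sigma_t$ is the normalized sum in the lemma multiplied by
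\[
 \frac{\Delta}{2m\,(L)_m}\,n\Big(\frac bn\Big)^{m/2},
\]
and $n(b/n)^{m/2}\to(1-\eta)^{1-m/2}\theta^{m/2}$. Thus, along any sequence of values of $t$,
\[
 \Sigma_t\Rightarrow\caN(0,\sigma_L^2),\qquad \sigma_L^2=\frac{L^m}{(L)_m}\,\sigma_*^2.
\]
The second moments are bounded, so the convergence also holds in $d_W$, uniformly in $t$.

Let $\xi$ be a standard Gaussian variable. Since $0\leq F\leq1$, we have, uniformly in $s\in\R$,
\[
 \E[\Sigma_tF]\leq\E(\Sigma_t-s)_++s\alpha(t)\leq\E(\sigma_L\xi-s)_++s\alpha(t)+o(1).
\]
The infimum over $s$ of $\E(\sigma_L\xi-s)_++sy$ is $\sigma_L\,\iota(y)$, where $\iota=\Phi'\circ\Phi^{-1}$ and $\iota(0)=\iota(1)=0$. By \eqref{eq:score}, there is a positive sequence $\epsilon_N\to0$ such that $\alpha'(t)\leq\sigma_L\,\iota(\alpha(t))+\epsilon_N$. Dividing by the right-hand side and integrating over $t$, we get
\[
 \int_{\alpha(0)}^{\alpha(1)}\frac{\dd y}{\sigma_L\,\iota(y)+\epsilon_N}\leq1.
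\]
The function $\iota$ is symmetric about $1/2$ and increasing on $[0,1/2]$. Among intervals of a given length, the integral is therefore smallest on the one centered at $1/2$. If $\alpha(1)-\alpha(0)\geq\tau>0$ for infinitely many $N$, then Fatou's lemma gives
\[
 1\geq\int_{(1-\tau)/2}^{(1+\tau)/2}\frac{\dd y}{\sigma_L\,\iota(y)}=\frac2{\sigma_L}\Phi^{-1}\Big(\frac{1+\tau}2\Big),
\]
that is, $1-\tau\geq2\Phi(-\sigma_L/2)$. Since $\sigma_L\to\sigma_*$ as $L\to\infty$, part (ii) follows.

\section{Conclusion and Future Works} \label{sec:conclusion}

We determined how the number of rounds and the block size trade against each other when the spectrum of a matrix is estimated from its products with vectors. With $r$ rounds, the moment of order $k>4r$ becomes accessible at the block size $N^{1-2/\lceil k/(2r)\rceil}$. This gives the complexity of the even Schatten norms and the limiting minimax error of all continuous spectral sums. In each case, the optimal order is attained by cycle sums of block Krylov data. When $2r$ divides $k$, they also attain the optimal limiting error at the critical block size.

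Two questions remain. If $2r$ does not divide $k$, we found the critical block size but not the limiting error at that size. Vectors introduced after the first round can then contribute to the leading term of \eqref{eq:main_term}, so an optimal algorithm may have to mix Krylov sequences of different lengths. Also, our constants depend on $r$ and $k$, and it would be interesting to obtain sharp bounds when these parameters grow with $N$.

\appendix

\section{Variance and central limit theorem for cycle sums} \label{sec:cycles}

\begin{proof}[Proof of Lemma \ref{lem:variance}]
Let $\Theta_a=\bsg_a\bsg_a^T-I$. The summand in \eqref{eq:T} is
\[
 \Tr\big((I+\Theta_{a_1})q_1(A)\cdots(I+\Theta_{a_m})q_m(A)\big).
\]
Expand the product, and let $T_S$ collect the terms in which $\Theta$ is chosen exactly at the positions in $S$. The empty set gives $\Tr(q_1\cdots q_m)(A)$. For $|S|=j\geq1$,
\begin{equation} \label{eq:TS}
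 T_S=\frac1{(b)_j}\sum_{a_1,\dots,a_j\text{ distinct}}\Tr\big(\Theta_{a_1}K_1^S\cdots\Theta_{a_j}K_j^S\big).
\end{equation}
The matrices $\Theta_a$ are independent and centered. Hence each term has mean zero, and two terms are uncorrelated unless they have the same set of indices. By Lemma \ref{lem:trace}, each term has second moment at most $2^j\prod_v\|K_v^S\|_F^2$. Therefore,
\[
 \E T_S^2\leq\frac{j!\,2^j}{(b)_j}\prod_{v=1}^j\|K_v^S\|_F^2.
\]
Since $(b)_j\geq(b/m)^j$ for $b\geq m\geq j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
The entries of $\Theta_i$ are centered, and two of them are uncorrelated unless they have the same unordered pair of indices. Thus the term indexed by $(\bsi,\bsa)$ is correlated with only $O(1)$ terms. The terms in which $\bsa$ has a repeated entry therefore have total variance $O(n_1^mn_2^{m-1})$, and we discard them.

If the entries of $\bsi$ are distinct and the entries of $\bsa$ are distinct, then
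\[
 \prod_{v=1}^m(\Theta_{i_v})_{a_va_{v+1}}=\prod_{v=1}^m(\bsg_{i_v})_{a_v}(\bsg_{i_v})_{a_{v+1}}.
\]
This is the product $g_\gamma$ of independent Gaussian edge weights along a cycle $\gamma$ of length $2m$ in the complete bipartite graph on $[n_1]$ and $[n_2]$. Each cycle arises from exactly $2m$ pairs $(\bsi,\bsa)$, and these have the same coefficient by symmetry. The remaining sum is thus $\sum_\gamma c_\gamma g_\gamma$ with $c_\gamma=2m\,x(\bsi)y(\bsa)$, and its variance is
\[
 \sum_\gamma c_\gamma^2=(2m\,x_*y_*+o(1))(n_1n_2)^m.
\]

Consider its $q$-th moment. A tuple $(\gamma_1,\dots,\gamma_q)$ contributes only if every edge is covered an even number of times, and its contribution is then $O(1)$. In such a tuple, every visited vertex lies on at least two of the cycles, so at most $qm/2$ vertices are visited on each side. If some vertex lies on three or more cycles, then strictly fewer vertices are visited on one side. There are only $o((n_1n_2)^{qm/2})$ tuples of this kind.

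Suppose instead that every visited vertex lies on exactly two cycles. If $\gamma_s$ and $\gamma_{s'}$ share a vertex, then both edges of $\gamma_s$ at this vertex must be covered by $\gamma_{s'}$. Following the cycle, we find that $\gamma_s=\gamma_{s'}$. Hence $q$ is even, and the tuple consists of $q/2$ vertex-disjoint cycles, each taken twice. Removing the disjointness condition changes the sum by $o((n_1n_2)^{qm/2})$, so these tuples contribute
\[
 (q-1)!!\Big(\sum_\gamma c_\gamma^2\Big)^{q/2}+o\big((n_1n_2)^{qm/2}\big).
\]
All moments of the normalized sum thus converge to those of $\caN(0,2m\,x_*y_*)$.
\end{proof}

\section{Proof of Lemma \ref{lem:reduction}} \label{sec:reduction}

We fix the random seed, since the resulting functions $F$ can be averaged over it. Let $A=U\Lambda U^T$.

\subsection{Enlarging the answers}

We define matrices $Y_1,\dots,Y_r\in\R^{N\times b}$ with orthonormal columns, together with the arrays
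\[
 \caY_s=\big(A^jY_u:\ 1\leq u\leq s,\ 0\leq j\leq s-u+1\big),
\]
where $\caY_0$ is empty. Suppose that $\caY_{s-1}$ determines the first $s-1$ answers, and hence $Q_s$. Choose $Y_s$ orthogonal to the columns of $\caY_{s-1}$ in such a way that the columns of $Q_s$ lie in the span of $(\caY_{s-1},Y_s)$. This can be done as a measurable function of $\caY_{s-1}$, by applying the Gram--Schmidt process to the columns of $Q_s$ followed by the standard basis. There is enough room, because $\caY_r$ has $r(r+3)b/2\leq N$ columns.

The array $\caY_s$ contains $\caY_{s-1}$, $Y_s$, $A\caY_{s-1}$, and $AY_s$, so it determines $AQ_s$. By induction, the output is a function of $\caY_r$.

\subsection{Revealing the rotation}

Let $Z_s=U^TY_s$, and set
\[
 \caZ_s=U^T\caY_s=\big(\Lambda^jZ_u:\ 1\leq u\leq s,\ 0\leq j\leq s-u+1\big),\qquad \Gamma_s=\caZ_s^T\caZ_s=\caY_s^T\caY_s.
\]
We use the fact that Haar measure on a compact group, conditioned on a coset of a closed subgroup, is uniform on that coset. It has the following consequence. Suppose that, given a $\sigma$-field, $U$ is uniform subject to its values on some measurable vectors. If we reveal the values of $U$ or of $U^T$ on further measurable vectors, then $U$ is uniform subject to all the revealed values.

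In round $s$, we first reveal $Z_s=U^TY_s$. Since $\Lambda$ is fixed, this determines $\caZ_s$. We then reveal $\caY_s=U\caZ_s$. Let $\caF_s$ be generated by $\caZ_s$ and $\caY_s$. By induction, given $\caF_{s-1}$, the matrix $U$ is uniform subject to $U\caZ_{s-1}=\caY_{s-1}$. Therefore:
\begin{enumerate}[(a)]
\item Given $\caF_{s-1}$, the matrix $Z_s$ is a uniform orthonormal frame in the orthogonal complement of the columns of $\caZ_{s-1}$.
\item Given $\caF_{s-1}$ and $Z_s$, the array $\caY_s$ is uniform among the arrays that extend $(\caY_{s-1},Y_s)$ and have Gram matrix $\Gamma_s$. These arrays form one orbit of the group of orthogonal matrices fixing $(\caY_{s-1},Y_s)$.
\end{enumerate}
The kernel in (a) depends only on $\caZ_{s-1}$. The kernel in (b) depends only on $\caY_{s-1}$ and $\Gamma_s$, and it does not involve $\Lambda$. Hence the conditional law of $\caY_r$ given $Z_1,\dots,Z_r$ is the composition of the kernels in (b). Since each $\Gamma_s$ is a submatrix of $\Gamma_r$, the expected output is $\E F_0(\Gamma_r)$ for a measurable function $F_0$ with values in $[0,1]$ that does not depend on $\Lambda$.

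\subsection{Realization by Gaussian vectors}

Write $V=(V_1,\dots,V_r)$ with blocks of size $N\times b$. By (a), the joint law of $Z_1,\dots,Z_r$ is obtained as follows: project $V_s$ onto the orthogonal complement of the columns of $\caZ_{s-1}$, and orthonormalize the result to get $Z_s$. Let
\[
 \caV=\big(\Lambda^jV_u:\ 1\leq u\leq r,\ 0\leq j\leq r-u+1\big).
\]
By induction on $s$, the columns of $\caZ_{s-1}$ and of $Z_s$ are linear combinations of the columns of $\Lambda^jV_u$ with $u\leq s$ and $j\leq s-u$. Projection and orthonormalization use only inner products, so the coefficients are measurable functions of $\caV^T\caV$ that do not otherwise depend on $\Lambda$. It follows that the columns of $\caZ_r$ are such combinations of the columns of $\caV$, and that $\Gamma_r$ is a function of $\caV^T\caV$.

The blocks of $\caV^T\caV$ are the matrices $V_u^T\Lambda^jV_{u'}$ with $j\leq2r+2-u-u'$. Each is a block of $M_j$ with $j\leq2r$, and $j=2r$ occurs only for $u=u'=1$. Thus $F_0(\Gamma_r)$ is a function of $M_0,\dots,M_{2r-1}$ and $\Pi M_{2r}\Pi$. This proves the lemma.

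\end{document}
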